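\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\title{\textbf{Smoothness of exponential functionals of L\'evy processes and of perpetuities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the smoothness of the law of $I(\xi,\eta)=\int_0^\infty \exp(\xi_{t-})\,\dd\eta_t$ for a bivariate L\'evy process $(\xi,\eta)$. The process $\eta$ is arbitrary and may depend on $\xi$. Of $\xi$ we ask that its potential measure charges no set of Hausdorff dimension zero. We show that there are only two obstructions to smoothness: heavy negative jumps of $\xi$, and a holding point of the associated generalized Ornstein--Uhlenbeck process. If both are absent, the density is infinitely differentiable, however singular the L\'evy measure is. A holding point leads to an explicit exponent of decay for the characteristic function, given by an equation of Cram\'er type. Under moment conditions this exponent is exact for all values of a skewness parameter outside a set of capacity zero, and an example shows that exceptions occur. These results follow from a theorem on perpetuities $X\stackrel{d}{=}AX+B$, in which the growth rate of the transfer operator at high frequencies is computed exactly in terms of periodic points.

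\bigskip
\noindent{\it Keywords:} L\'evy processes, exponential functional, perpetuity, smooth density, Fourier decay, holding point.

\medskip
\noindent{\it AMS subject classifications:} 60G51, 60H25, 60E10, 42A38.
\end{abstract}

\section{Introduction}

The subject of this paper is the regularity of the law of
\begin{equation}\label{I}
I(\xi,\eta):=\int_0^\infty e^{\xi_{t-}}\,\dd\eta_t ,
\end{equation}
where $(\xi,\eta)$ is a L\'evy process in $\R^2$ for which the integral converges. These are the stationary laws of generalized Ornstein--Uhlenbeck processes, see \cite{CPY,LM}. Their discrete counterparts are the perpetuities, that is, the solutions of $X\stackrel{d}{=}AX+B$ with $X$ independent of $(A,B)$. We refer to \cite{BY,BDM,MS} for the theory and for its uses in finance, insurance and the study of self-similar processes.

Smoothness of the density is understood in three situations, in each of which an explicit structure is available. If $\xi_t=-t$, then $I(\xi,\eta)$ is self-decomposable, and Sato and Yamazato \cite{SY} found its exact class of differentiability. Self-decomposability persists when $\xi$ has no negative jumps, but may be lost otherwise, see \cite{BLM,KMS}. If $\eta_t=t$, Patie and Savov \cite{PS} obtained the smoothness from a formula for the Mellin transform. If $\eta$ is an independent Brownian motion with drift, Kuznetsov, Pardo and Savov \cite{KPS} derived a functional equation for the Mellin transform. They proved that the density is smooth away from zero, and that its regularity at zero is limited by the negative jumps of $\xi$.

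For a general $\eta$ no such formulas are available, and the literature has concentrated on the existence of a density, see Bertoin, Lindner and Maller \cite{BLM} and Behme, Lindner, Reker and Rivero \cite{BLRR}. Some hypothesis is needed even for that. Lindner and Sato \cite{LS} showed that when $\xi$ is a multiple of a Poisson process the law can be singular, for the arithmetic reason found by Erd\H os \cite{Er} for Bernoulli convolutions. For perpetuities, the law is of pure type \cite{AIR}, and it inherits regularity from a regular density of $A$ \cite{KN}. Smooth densities have been obtained for a class of randomly perturbed affine systems \cite{Pe} and for branching equations \cite{Le}. For finitely supported $(A,B)$, a formula for the dimension was recently proved in \cite{KK,OA}.

Our first objective is a smoothness theorem for perpetuities, with no restriction on $B$ or on its dependence on $A$. We assume that the law of $A$ charges no set of Hausdorff dimension zero. It may thus have any density, or be a Cantor distribution. Theorem \ref{thmA} states that the characteristic function of $X$ is $O(|u|^{-r})$ as soon as $\e|A|^{-r}<\infty$ and $\Lambda(r)<1$. Here $\Lambda(r)$ is a weighted rate of return to periodic points of the random map $x\mapsto Ax+B$. Proposition \ref{propA} shows that $\Lambda(r)$ is exactly the growth rate of the transfer operator at high frequencies. If there are no periodic points and $A$ has all negative moments, the density is infinitely differentiable.

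Our second objective is to describe the smoothness of \eqref{I}. We show that, unless $\xi$ is compound Poisson, the relevant periodic structure is at most one \emph{holding point}: a point at which the generalized Ornstein--Uhlenbeck process rests for an exponential time. Theorem \ref{thmB} then gives an explicit exponent of decay, and Theorem \ref{thmC} shows that it is in general the true one. For example, let $\eta$ be an independent compound Poisson process of rate $\lambda$, and let $\psi$ be the Laplace exponent of $\xi$. The exponent is then
\[
\kappa=\sup\{r\ge0:\ \psi(-r)<\lambda\},
\]
whatever the jumps of $\eta$ are. For $\xi_t=-t$ this is the index $\lambda$ of Sato and Yamazato. If $\eta$ is independent of $\xi$ and has infinitely many jumps, and $\xi$ has all negative exponential moments, the density is infinitely differentiable.

The results have two limits. They say nothing about zero-dimensional multipliers, and hence nothing about Bernoulli convolutions. Moreover, our exponent is not always the true one. It can be exceeded when the negative jumps of $\xi$ are the obstruction (Proposition \ref{propB}). It can also be exceeded through an exact cancellation: we give a process with a holding point for which $I(\xi,\eta)$ has the Cauchy law.

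The proof rests on permuting the random maps. This keeps their total slope and, away from periodic orbits, produces \emph{factorially} many distinct translations. Conditioning on the slope is a familiar device for self-similar measures \cite{GSSY,So}. Averaging over a random multiplier after the Cauchy--Schwarz inequality is used by Li and Sahlsten \cite{LiS}. The passage from a bound at high frequencies to smoothness of a stationary measure appears in \cite{Bo12,LV}. For singular $A$ we also need Bourgain's theorem on multiplicative convolutions \cite{Bo10}, in the form given in \cite{OSS}. To our knowledge, the factorial gain and the resulting identification of the rate are new.

Section \ref{sec2} deals with perpetuities and Section \ref{sec3} with exponential functionals. Section \ref{sec4} treats independent processes, independent coefficients (including the GARCH model) and the Cauchy example.

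\section{Fourier decay of perpetuities}\label{sec2}

We begin with some notation. A measure on $\R$ is said to have \emph{positive dimension} if it gives no mass to any Borel set of Hausdorff dimension zero. Such a measure has no atoms. For a random variable $X$ with characteristic function $\varphi$, we put
\[
\gamma(X):=\sup\{r\ge0:\ \varphi(u)=O(|u|^{-r})\ \text{as } |u|\to\infty\}.
\]
By Fourier inversion, if $\gamma(X)>j+1$ for an integer $j\ge0$, then $X$ has a density with bounded continuous derivatives up to order $j$.

Let $g(x)=Ax+B$ be a random affine map and let $g_i(x)=A_ix+B_i$ be independent copies of it. We write
\[
G_n(x):=g_1\circ\dots\circ g_n(x)=P_nx+Z_n,\qquad P_n=A_1\cdots A_n .
\]

\begin{assumption}\label{as1}
The law of $A$ has positive dimension, and $\p(g(x)=x)<1$ for every $x$. Almost surely $P_n\to0$ and $Z_n$ converges to a finite limit $X$.
\end{assumption}

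We call $x$ \emph{periodic} if $\p(G_n(x)=x)>0$ for some $n\ge1$. For $r\ge0$ we define
\begin{equation}\label{Lambda}
\Lambda(r):=\sup_{x\in\R,\ n\ge1}\ \e\big[|P_n|^{-r};\,G_n(x)=x\big]^{1/n},
\end{equation}
so that $\Lambda\equiv0$ when there are no periodic points. Finally, let
\[
\hat\rho_A:=\sup\{r\ge0:\e|A|^{-r}<\infty\},\qquad
\kappa:=\sup\{r\ge0:\e|A|^{-r}<\infty,\ \Lambda(r)<1\}.
\]
The following theorem is the main result of this section.

\begin{theorem}\label{thmA}
Under Assumption \ref{as1} we have $\gamma(X)\ge\kappa$. If $\kappa<\min\{1,\hat\rho_A\}$, then $\gamma(X)=\kappa$ and $X$ has no bounded density.
\end{theorem}

The theorem will be deduced from an exact result on transfer operators. For a bounded measurable complex function $w$ on the affine group, put
\[
T_wf(u):=\e\big[w(g)e^{\ii uB}f(Au)\big],\qquad \|f\|_r:=\sup_{u\neq0}|u|^r|f(u)| .
\]
The operator $T:=T_1$ maps the characteristic function of a variable $Y$, independent of $g$, to that of $g(Y)$. Other weights $w$ will be needed only for Theorem \ref{thmC}. Define
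\[
\Theta_m:=\limsup_{|u|\to\infty}\ \sup\big\{|u|^r|T_w^mf(u)|:\ \|f\|_r\le1,\ |w|\le1\big\}.
\]

\begin{proposition}\label{propA}
Suppose that the law of $A$ has positive dimension, that $r\ge0$ and that $W:=\e|A|^{-r}<\infty$. Then
\[
\limsup_{m\to\infty}\Theta_m^{1/m}=\Lambda(r).
\]
\end{proposition}

We split the proof into four lemmas, throughout which $r$ and $W$ are as in the proposition. The first lemma is the only place where positive dimension is used in full. The other three need only that $A$ has no atoms.

\begin{lemma}\label{lem1}
Let $\nu$ be a probability measure of positive dimension, and let $\nu_\ell$ be the law of a product of $\ell$ independent variables with law $\nu$. Then
\[
\varepsilon_\ell:=\limsup_{|u|\to\infty}|\hat\nu_\ell(u)|\qquad\text{satisfies}\qquad \varepsilon_\ell^{1/\ell}\to0 .
\]
\end{lemma}

\begin{proof}
We use the following theorem \cite{OSS}. If $\mu$ is a compactly supported probability measure with $\iint|x-y|^{-s}\mu(\dd x)\mu(\dd y)<\infty$, where $0<s\le1$, and if $k\ge2$ and $ks>1$, then the characteristic function of a product of $k$ independent variables with law $\mu$ tends to zero at infinity.

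The set of points at which the lower local dimension of $\nu$ vanishes has Hausdorff dimension zero \cite[Proposition 2.3]{Fa}, and is therefore $\nu$-null. Hence the sets
\[
C_j:=\big\{a\in[-j,j]:\ \nu([a-h,a+h])\le jh^{1/j}\ \text{for all } 0<h\le1\big\}
\]
increase to a set of full measure. Given $\delta\in(0,1)$, choose $j$ with $\nu(C_j)\ge1-\delta$. The quoted theorem applies to $\nu$ conditioned on $C_j$, with $s=1/(2j)$ and $k=2j+1$.

Now condition on which of the $\ell$ factors lie in $C_j$. If at least $k$ of them do, the conditional characteristic function of the product tends to zero. Indeed, by dominated convergence this property survives multiplication by an independent non-zero variable. Therefore $\varepsilon_\ell\le2^\ell\delta^{\ell-k}$ for $\ell\ge k$, and $\limsup\varepsilon_\ell^{1/\ell}\le2\delta$.
\end{proof}

If $A$ has a density, the Riemann--Lebesgue lemma can replace Lemma \ref{lem1} in what follows.

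Next we classify the maps. For distinct pairs $(x,y)$ and $(x',y')$, the events $\{g(x)=y\}$ and $\{g(x')=y'\}$ are either disjoint, or together determine the value of $A$. So their intersection is null. It follows that
\[
\mathcal T:=\{(x,y):\ \p(g(x)=y)>0\}
\]
is countable, and that almost surely $g(x)=y$ holds for at most one $(x,y)\in\mathcal T$. We call this pair the \emph{type} of $g$. If there is no such pair, the type is $*$. Conditionally on any type of positive probability, $A$ has no atoms. Conditionally on type $(x,y)$ we have
\begin{equation}\label{type}
g(z)=y+A(z-x),
\end{equation}
while conditionally on type $*$ the variable $g(z)$ has no atoms, for every $z$.

Let $t_i$ be the type of $g_i$. Given the \emph{word} $(t_1,\dots,t_n)$, the maps $g_i$ are independent, and those of equal type are identically distributed. We say that the positions $i$ and $i+1$ are \emph{linked} if $t_{i+1}=(x,y)$ and $t_i=(y,z)$ for some $x,y,z$. A \emph{run} is a maximal block of successively linked positions. In particular, each $*$ forms a run of length one. Finally, let
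\[
K(x,y):=\e\big[|A|^{-r};\,g(x)=y\big].
\]
This is a countable matrix whose entries have sum at most $W$.

\begin{lemma}\label{lem2}
\begin{itemize}
\item[(i)] Given the word, $G_n(x)$ has no atoms, unless the word is a single run with $t_n=(x,\cdot)$ and $t_1=(\cdot,y)$ for some $y$. In that case $G_n(x)=y$. Consequently,
\[
\e\big[|P_n|^{-r};\,G_n(x)=y\big]=K^n(x,y).
\]
\item[(ii)] For every $\Lambda'>\Lambda(r)$ we have $\sum_{n\ge1}\Lambda'^{\,-n}\sum_{x,y}K^n(x,y)<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Apply $g_n,g_{n-1},\dots$ successively to $x$. If the current value is a constant $z$ and the next type is $(z,z')$, the next value is $z'$. For any other type the next value has no atoms, by \eqref{type} or by the property of type $*$. Absence of atoms is then preserved by each further map, since these are independent and injective. This proves (i).

For (ii), let $K$ act on summable row vectors. The operator norm of a matrix is at most the sum of the moduli of its entries. Thus $K$ is the norm limit of its finite principal submatrices $K_F$, and in particular it is compact. By (i), the spectral radius of $K_F$ equals
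\[
\limsup_n\,(\operatorname{tr}K_F^n)^{1/n}\le\limsup_n\big(|F|\Lambda(r)^n\big)^{1/n}=\Lambda(r).
\]
A non-zero point of the spectrum of a compact operator is an isolated eigenvalue. It is therefore a limit of eigenvalues of any sequence of operators converging to it in norm \cite[Chapter IV, \S3]{Ka}. So the spectral radius of $K$ is at most $\Lambda(r)$. It remains to note that $\sum_{x,y}K^n(x,y)=\|vK^{n-1}\|_{\ell^1}$, where $v(y)=\sum_xK(x,y)$.
\end{proof}

For a type $t$, let $J_t$ be the set of positions which carry $t$ and are leftmost in their run. The next lemma is the source of the factorial gain.

\begin{lemma}\label{lem3}
Fix a word and a type $t$, and let $N=|J_t|$. Almost surely, the $N!$ maps obtained from $g_1\circ\dots\circ g_n$ by permuting the factors in the positions $J_t$ are distinct.
\end{lemma}

\begin{proof}
We may assume that $N\ge2$. Write
\[
G_n=h_0\circ f_1\circ h_1\circ\dots\circ h_{N-1}\circ f_N\circ h_N,
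\]
where $f_1,\dots,f_N$ are the factors in the positions $J_t$, and each $h_l$ is the possibly empty composition of the factors in between. Let $a_l$ be the slope of $f_l$ and $e_l$ that of $h_l$. The $f_l$ are independent of each other and of the $h_l$.

Suppose first that $t=(x,y)$. For $1\le l<N$ we have $c_l:=h_l(y)-x\ne0$ almost surely. Otherwise, by Lemma \ref{lem2}(i), the positions of $f_l$ and $f_{l+1}$ would lie in the same run. Put $c_N:=1$ and $z:=h_N^{-1}(x+1)$, and condition on $h_0,\dots,h_N$. Repeated use of \eqref{type} gives
\[
h_0^{-1}(G_n(z))-y=\sum_{l=1}^N c_l\,e_1\cdots e_{l-1}\,a_1\cdots a_l .
\]
All the coefficients of this polynomial in $a_1,\dots,a_N$ are non-zero. After a permutation $\pi$, its monomials become $a_{\pi(1)}\cdots a_{\pi(l)}$, $1\le l\le N$, and these determine $\pi$. So different permutations give different polynomials. A non-zero polynomial in independent variables without atoms is almost surely non-zero, and the claim follows.

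Suppose now that $t=*$. Let $\pi\ne\pi'$, and let $l$ be the first place at which they differ. The factor $f:=f_{\pi(l)}$ stands at place $l$ in the first arrangement and at a later place in the second. The two compositions have the form $U\circ f\circ V$ and $U'\circ f\circ V'$, where $U,V,U',V'$ are independent of $f$. They coincide if and only if
\[
f\circ S=S'\circ f,\qquad\text{where } S:=V\circ V'^{-1},\quad S':=U^{-1}\circ U'.
\]
The maps $S$ and $S'$ have the same slope. This slope is a product of some $e_j$ and of at least one $a_j$, so almost surely it is not $1$. Thus $S$ and $S'$ have unique fixed points $s$ and $s'$, and the last identity forces $f(s)=s'$. This has probability zero, because $f$ has type $*$ and is independent of $(s,s')$.
\end{proof}

\begin{lemma}\label{lem4}
Let $N_n:=\max_t|J_t|$, computed from the word $(t_1,\dots,t_n)$. For every $\Lambda'>\Lambda(r)$ there is a constant $C$ such that
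\[
\e\big[|P_n|^{-r}(N_n!)^{-1/2}\big]\le C\Lambda'^{\,n},\qquad n\ge1 .
\]
\end{lemma}

\begin{proof}
Give a type $t$ the weight $\e[|A|^{-r};\,g\text{ has type }t]/\Lambda'$, and give a string of types the product of their weights. By Lemma \ref{lem2}(ii), the strings which can form a run have finite total weight $Q$. Choose a finite set $F$ of types such that the runs whose leftmost type is outside $F$ have total weight at most $1/4$. Choose also $\delta\in(0,1)$ with $\delta Q\le1/4$.

If a word has $M$ runs with leftmost type in $F$, then $M\le|F|N_n$. Since factorials grow faster than exponentials,
\[
(N_n!)^{-1/2}\le C\delta^{|F|N_n}\le C\delta^M,
\]
with $C$ depending only on $\delta$ and $|F|$. A word is determined by its sequence of runs. Summing over the number $j$ of runs, we obtain
\[
\sum_{n\ge1}\Lambda'^{\,-n}\,\e\big[|P_n|^{-r}(N_n!)^{-1/2}\big]\le C\sum_{j\ge1}\big(\delta Q+\tfrac14\big)^j\le C. \qedhere
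\]
\end{proof}

\noindent{\it Proof of Proposition \ref{propA}.}
For each word choose a type $t$ with $|J_t|=N_n$. Permuting the factors in the positions $J_t$ uniformly at random does not change the law of $(g_1,\dots,g_n)$. It leaves $P_n$ and $\prod_iw(g_i)$ unchanged. By Lemma \ref{lem3}, the resulting $N_n!$ values of $Z_n$ are distinct. Let $\beta$ be the uniform distribution on them. Then
\[
T_w^nf(u)=\e\Big[\prod_{i\le n}w(g_i)\,e^{\ii uZ_n}f(P_nu)\Big]=\e\Big[\prod_{i\le n}w(g_i)\,\hat\beta(u)f(P_nu)\Big].
\]
Let $\nu(\dd a):=W^{-1}|a|^{-r}\p(A\in\dd a)$, a probability measure of positive dimension. We apply $T_w^\ell$ to the last identity. For $\|f\|_r\le1$ and $|w|\le1$ this gives
\begin{equation}\label{pre}
|u|^r\big|T_w^{\ell+n}f(u)\big|\le W^\ell\,\e\Big[|P_n|^{-r}\int|\hat\beta(au)|\,\nu_\ell(\dd a)\Big].
\end{equation}
The right-hand side does not depend on $f$ or $w$. Writing $z_j$ for the atoms of $\beta$, we have
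\[
\limsup_{|u|\to\infty}\int|\hat\beta(au)|^2\nu_\ell(\dd a)
=\limsup_{|u|\to\infty}\frac1{(N_n!)^2}\sum_{j,j'}\hat\nu_\ell\big(u(z_j-z_{j'})\big)\le\frac1{N_n!}+\varepsilon_\ell .
\]
We insert this into \eqref{pre}, using the Cauchy--Schwarz inequality and Fatou's lemma with the integrable majorant $|P_n|^{-r}$. By Lemma \ref{lem4}, for every $\Lambda'>\Lambda(r)$,
\[
\Theta_{\ell+n}\le CW^\ell\Lambda'^{\,n}+W^{\ell+n}\varepsilon_\ell^{1/2}.
\]
Take $\ell=\lfloor\delta m\rfloor$ and $n=m-\ell$, where $\delta\in(0,1)$. By Lemma \ref{lem1}, the second term decays faster than any exponential in $m$. Hence $\limsup\Theta_m^{1/m}\le W^\delta\Lambda'^{\,1-\delta}$. The upper bound follows on letting $\delta\downarrow0$ and $\Lambda'\downarrow\Lambda(r)$.

For the lower bound take $w=1$ and $f(v)=e^{\ii vx}|v|^{-r}$. Then
\[
|u|^re^{-\ii ux}\,T^mf(u)=\e\big[|P_m|^{-r}e^{\ii u(G_m(x)-x)}\big].
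\]
The average of the right-hand side over $u\in[0,R]$ tends to $K^m(x,x)$ as $R\to\infty$. Thus $\Theta_{nj}\ge K^{nj}(x,x)\ge K^n(x,x)^j$ for all $x$, $n$ and $j$, which gives $\limsup\Theta_m^{1/m}\ge\Lambda(r)$.
\qed

\bigskip
\noindent{\it Proof of Theorem \ref{thmA}.}
Suppose that $\e|A|^{-r}<\infty$ and $\Lambda(r)<1$. By Proposition \ref{propA}, there are $m$ and $R$ such that
\[
|u|^r|T^mf(u)|\le\tfrac12\|f\|_r\qquad\text{for all } f \text{ and all } |u|\ge R.
\]
Let $f_0(u)=e^{-u^2}$ and $f_j=T^{mj}f_0$. These are characteristic functions, so $|f_j|\le1$ and
\begin{equation}\label{iter}
\|f_{j+1}\|_r\le\max\big\{R^r,\tfrac12\|f_j\|_r\big\}.
\end{equation}
Hence $\|f_j\|_r$ is bounded. Since $f_j$ converges pointwise to the characteristic function $\varphi$ of $X$, we get $\|\varphi\|_r<\infty$. This proves that $\gamma(X)\ge\kappa$.

For the second claim we first check that $\Lambda(0)<1$. For $r=0$ the entries of $K$ have sum at most $1$. So the Hilbert--Schmidt norm of $K$, which bounds $\Lambda(0)$, is less than $1$ unless $K$ has a single entry equal to $1$. By Assumption \ref{as1} that entry is off the diagonal, and then $\Lambda(0)=0$.

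By H\"older's inequality $\Lambda$ is log-convex. Together with $\Lambda(0)<1$, this gives $\Lambda(s)>1$ for $\kappa<s<\hat\rho_A$. For such $s$, choose $x$ and $n$ with $q:=\e[|P_n|^{-s};G_n(x)=x]>1$. We have $X\stackrel{d}{=}G_n(X')$ for an independent copy $X'$ of $X$. Therefore $\e|X-x|^{-s}\ge q\,\e|X-x|^{-s}$, which forces
\[
\e|X-x|^{-s}=\infty .
\]
For $s<1$ this excludes a bounded density. It also excludes $\|\varphi\|_r<\infty$ for $s<r<1$, because Esseen's inequality would then give
\begin{equation}\label{Esseen}
\p(|X-x|\le h)\le Ch\int_{|u|\le1/h}|\varphi(u)|\,\dd u\le C'h^r .
\end{equation}
Letting $s\downarrow\kappa$ completes the proof.
\qed

\begin{corollary}\label{corA}
Under Assumption \ref{as1}, suppose that there are no periodic points and that $\e|A|^{-r}<\infty$ for all $r>0$. Then $X$ has an infinitely differentiable density, all of whose derivatives are bounded.
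\end{corollary}

\section{Exponential functionals with respect to a general L\'evy process}\label{sec3}

We now turn to a bivariate L\'evy process $(\xi,\eta)$. We denote by $\Pi_\xi$ and $\Pi_\eta$ the L\'evy measures of its components, and put
\[
\psi(z):=\ln\e\big[e^{z\xi_1}\big],\qquad \hat\rho:=\sup\{r\ge0:\ \psi(-r)<\infty\}.
\]
Let $U$ be the L\'evy process defined by $\dd e^{\xi_t}=e^{\xi_{t-}}\dd U_t$, and let $L^x:=\eta+xU$. The random affine maps
\begin{equation}\label{flow}
G_t(x):=e^{\xi_t}x+\int_0^te^{\xi_{s-}}\dd\eta_s=x+\int_0^te^{\xi_{s-}}\dd L^x_s
\end{equation}
satisfy $G_{\tau+t}=G_\tau\circ G'_t$ for every finite stopping time $\tau$. Here $G'$ is a copy of $G$, independent of the past at time $\tau$.

\begin{assumption}\label{as2}
Almost surely $\xi_t\to-\infty$ and the integral \eqref{I} converges. None of the processes $L^x$ is identically zero. The potential measure $\int_0^\infty e^{-t}\p(\xi_t\in\cdot)\,\dd t$ has positive dimension.
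\end{assumption}

Convergence of the integral is characterized in \cite{EM}. The second condition only excludes a constant $I(\xi,\eta)$.

\begin{remark}
The third condition holds in each of the following cases.
\begin{itemize}
\item[(a)] $\xi$ has a Gaussian component, or has bounded variation and non-zero drift. The potential measure is then absolutely continuous.
\item[(b)] $\Pi_\xi$ dominates an infinite measure of positive dimension, for example an absolutely continuous one. By any time $t>0$ a jump from this measure has occurred, and it suffices to condition on everything else.
\item[(c)] For some $\alpha>0$ we have $\Pi_\xi(|y|>h)\ge h^{-\alpha}$ for all small $h$. Here $\Pi_\xi$ may be purely atomic. The Kolmogorov--Rogozin inequality gives $\p(|\xi_t-x|\le h)\le Ct^{-1/2}h^{\alpha/2}$, and we integrate in $t$.
\end{itemize}
Compound Poisson processes $\xi$ are excluded here, but Theorem \ref{thmA} applies to them directly, see Section \ref{sec42}.
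\end{remark}

We call $x$ a \emph{holding point} if $L^x$ is a compound Poisson process, that is, if it has finitely many jumps, no drift and no Gaussian part. The generalized Ornstein--Uhlenbeck process $\dd X_t=X_{t-}\dd U_t+\dd\eta_t$, started from such a point, stays there for an exponential time. There is at most one holding point. Indeed, if there were two, then $U$ and hence $\xi$ would be compound Poisson, and the potential measure would have an atom.

If there is a holding point $x_0$, we write $L=L^{x_0}$. Let $\lambda$ be the jump rate of $L$ and $\tau$ its first jump time. We define $\psi_*$ and $\kappa_*$ by
\begin{equation}\label{kstar}
\e\big[e^{z\xi_t};\,\tau>t\big]=e^{t\psi_*(z)},\qquad \kappa_*:=\sup\{r\ge0:\ \psi_*(-r)<0\}.
\end{equation}
If there is no holding point, we put $\kappa_*:=\infty$. The next theorem is the first main result of this section.

\begin{theorem}\label{thmB}
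Under Assumption \ref{as2},
\[
\gamma\big(I(\xi,\eta)\big)\ge\min\{\hat\rho,\kappa_*\}.
\]
In particular, if $\hat\rho=\infty$ and there is no holding point, then $I(\xi,\eta)$ has an infinitely differentiable density on $\R$, all of whose derivatives are bounded.
\end{theorem}

The link with periodic points is provided by the following lemma.

\begin{lemma}\label{lem5}
If $\int_0^\infty\p(G_t(x)=x)\,\dd t>0$, then $x$ is a holding point.
\end{lemma}

\begin{proof}
By \eqref{flow} we may replace $\eta$ by $L^x$ and assume that $x=0$. Let $Z_t:=G_t(0)$ and $\mathcal Z:=\{t:Z_t=0\}$. Let $p_0$ be the probability that $0$ is a point of right density of $\mathcal Z$. On $\{s\in\mathcal Z\}$, the part of $\mathcal Z$ after $s$ is a translate of an independent copy of $\mathcal Z$. Hence
\[
\p(s\in\mathcal Z\text{ and } s\text{ is a point of right density of }\mathcal Z)=p_0\,\p(s\in\mathcal Z).
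\]
Integrating against $e^{-s}\dd s$ and using Lebesgue's density theorem, we find that $p_0=1$. So, if $\mathbf e$ is an independent exponential time of rate $c$, then
\begin{equation}\label{dens}
\p(Z_{\mathbf e}=0)\to1\qquad\text{as } c\to\infty .
\end{equation}

Suppose that $\Pi_\eta$ is infinite. Take $c=\Pi_\eta(|y|>h)$ and let $h\downarrow0$. Let $\tau_h$ be the first time at which $|\Delta\eta|>h$, and let $\sigma=\tau_h\wedge\mathbf e$. The event $\{\mathbf e<\tau_h\}$ has probability $1/2$ and is independent of $Z_{\sigma-}$. On this event $Z_{\mathbf e}=Z_{\sigma-}$ almost surely, so \eqref{dens} gives $\p(Z_{\sigma-}=0)\to1$. On the complementary event,
\[
Z_{\mathbf e}=Z_{\sigma-}+e^{\xi_{\sigma-}}\big(\Delta\eta_\sigma+e^{\Delta\xi_\sigma}Z'\big),
\]
where $Z'$ has, conditionally, the law of $Z_{\mathbf e}$. With probability tending to $1/2$, this event occurs and $Z_{\sigma-}=Z'=0$. But then $Z_{\mathbf e}\ne0$, which contradicts \eqref{dens}.

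Thus $\eta$ has finitely many jumps. Before the first of them, $Z$ is a continuous semimartingale with $\dd\langle Z\rangle_t=\sigma_\eta^2e^{2\xi_t}\dd t$, where $\sigma_\eta$ is the Gaussian coefficient of $\eta$. By the occupation time formula, $\int\mathbf 1_{\{Z_t=0\}}\dd\langle Z\rangle_t=0$. Since $p_0=1$, this gives $\sigma_\eta=0$. A non-zero drift would now make $Z$ strictly monotone before the first jump, so the drift vanishes as well.
\end{proof}

\noindent{\it Proof of Theorem \ref{thmB}.}
Fix $0<r<\min\{\hat\rho,\kappa_*\}$. In each of the two cases we write $I(\xi,\eta)$ as a perpetuity with no periodic points, such that the law of $A$ has positive dimension and $\e[A^{-r}]<\infty$. The result then follows from Theorem \ref{thmA}.

Suppose that there is no holding point. Let $g=G_{\mathbf e}$, where $\mathbf e$ is an independent exponential time of rate $q>\max\{0,\psi(-r)\}$. Then the law of $A=e^{\xi_{\mathbf e}}$ has positive dimension, and $\e[A^{-r}]=q/(q-\psi(-r))<\infty$. A composition of $n$ copies of $g$ has the law of $G_t$ at an independent time with a gamma distribution. By Lemma \ref{lem5} there are no periodic points.

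Suppose that there is a holding point $x_0$. By \eqref{flow} we have $I(\xi,\eta)=x_0+I(\xi,L)$, so we may assume that $x_0=0$ and $\eta=L$. Let $g=G_\tau$. Then
\begin{equation}\label{exit}
g(x)=Y(ax+b),\qquad Y:=e^{\xi_{\tau-}},\quad a:=e^{\Delta\xi_\tau},\quad b:=\Delta L_\tau\ne0,
\end{equation}
and $Y$ is independent of $(a,b)$. The law of $\ln Y$ is $\lambda\int_0^\infty\p(\xi_t\in\cdot\,,\tau>t)\,\dd t$, which is absolutely continuous with respect to the potential measure. Hence the laws of $Y$ and of $A=Ya$ have positive dimension. Moreover,
\begin{equation}\label{Ymom}
\e[Y^{-s}]=\lambda\int_0^\infty e^{t\psi_*(-s)}\dd t
\end{equation}
is finite for $0\le s<\kappa_*$ and infinite for $s>\kappa_*$. Also $\e[a^{-r}]<\infty$, because $r<\hat\rho$. So $\e[A^{-r}]<\infty$.

It remains to exclude periodic points. By \eqref{exit}, a variable of the form $g_1\circ\dots\circ g_n(x)$ is the product of $Y_1$ and of an independent variable. It therefore has no atom except possibly at $0$, and only $0$ could be periodic. But $g_1\circ\dots\circ g_n(0)=0$ means that $g_2\circ\dots\circ g_n(0)=-b_1/a_1\ne0$, and this has probability zero.
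\qed

\bigskip
Our second main result in this section shows that the exponent $\kappa_*$ cannot be improved. For $p\in[0,1]$, let $L^{(p)}$ be obtained from $L$ by replacing each jump by its absolute value with probability $p$, independently of everything else. Then $L^{(0)}=L$, and $\kappa_*$ is the same for all the pairs $(\xi,L^{(p)})$.

\begin{theorem}\label{thmC}
Under Assumption \ref{as2}, suppose that there is a holding point, that $\kappa_*<\infty$ and that $\kappa_*\le\hat\rho$.
\begin{itemize}
\item[(i)] If $\kappa_*<1$, or if all the jumps of $L$ have the same sign, then $\gamma(I(\xi,\eta))=\kappa_*$.
\item[(ii)] Suppose that $\psi(\epsilon)<0$ and $\e|L_1|^\epsilon<\infty$ for some $\epsilon\in(0,1]$. Then $\gamma(I(\xi,L^{(p)}))=\kappa_*$ for all $p\in[0,1]$ outside a set of logarithmic capacity zero.
\end{itemize}
\end{theorem}

\begin{proof}
Only the upper bounds need a proof. As before we take $x_0=0$, and we write $I=I(\xi,L)$, with characteristic function $\varphi$.

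By \eqref{exit}, $I$ is the product of $Y$ and of an independent variable. So \eqref{Ymom} gives
\begin{equation}\label{inf}
\e|I|^{-s}=\infty\qquad\text{for all } s>\kappa_* .
\end{equation}
If $\kappa_*<1$, the claim follows from \eqref{Esseen}. Suppose that the jumps of $L$ are positive, so that $I\ge0$, and that $\|\varphi\|_r<\infty$ for some $r>0$. The function $(z+\ii)^r\e[e^{\ii zI}]$ is analytic in the upper half-plane, has polynomial growth there, and is bounded on $\R$. By the Phragm\'en--Lindel\"of principle it is bounded. Thus $\e[e^{-vI}]=O(v^{-r})$ as $v\to\infty$, and $\e[I^{-s}]<\infty$ for $0<s<r$. By \eqref{inf}, $r\le\kappa_*$. Negative jumps are treated by changing the sign of $L$. This proves (i).

For (ii) we may assume that $\kappa_*\ge1$. Let $(A,B)=(Ya,Yb)$ be the coefficients of the map \eqref{exit}. For \emph{complex} $p$, put
\[
T^{(p)}f(u):=(1-p)\,\e\big[e^{\ii uB}f(Au)\big]+p\,\e\big[e^{\ii u|B|}f(Au)\big].
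\]
For $p\in[0,1]$ this is the transfer operator of the map \eqref{exit} built from $(\xi,L^{(p)})$. Optional stopping gives $\e[e^{\epsilon\xi_\tau-\tau\psi(\epsilon)}]\le1$, so that $\e[A^\epsilon]<1$. Also $\e|B|^\epsilon=\e[Y^\epsilon]\,\e|b|^\epsilon<\infty$. Fix $c\in(\e[A^\epsilon],1)$ and consider the open ellipse
\[
\Omega:=\big\{p\in\mathbb C:\ (|1-p|+|p|)\,\e[A^\epsilon]<c\big\}\supset[0,1].
\]

For $p\in\Omega$, the operator $T^{(p)}$ contracts the norm $[f]:=\sup_{u\ne0}|f(u)|/|u|^\epsilon$ by the factor $c$. With $f_0(u)=e^{-u^2}$, the norm of
\[
T^{(p)}f_0-f_0=T^{(p)}(f_0-1)+(T^{(p)}1-1)+(1-f_0)
\]
is bounded uniformly on $\Omega$. Hence, for each $u$, the polynomials $p\mapsto(T^{(p)})^nf_0(u)$ converge uniformly on $\Omega$ to an analytic function $\varphi_p(u)$. All of them are bounded by $1+C|u|^\epsilon$. For $p\in[0,1]$, $\varphi_p$ is the characteristic function of $I(\xi,L^{(p)})$.

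Next we bound $\varphi_p$ at high frequencies. With respect to the law of the map \eqref{exit} for $p=1/2$, the operator $T^{(p)}$ has the form $T_w$, where $|w|\le2(|1-p|+|p|)$. This bound is uniform on $\Omega$. That map has no periodic points, so its $\Lambda$ is zero. Fix $r<\kappa_*$. Proposition \ref{propA} provides $m$ and $R$ such that
\[
|u|^r\big|(T^{(p)})^mf(u)\big|\le\tfrac12\|f\|_r\qquad\text{for all } |u|\ge R \text{ and all } p\in\Omega.
\]
Arguing as in \eqref{iter}, with $R^r(1+CR^\epsilon)$ in place of $R^r$, we obtain
\begin{equation}\label{unif}
\sup_{p\in\Omega}\|\varphi_p\|_r<\infty\qquad\text{for every } r<\kappa_* .
\end{equation}

By part (i) applied to $L^{(1)}$, there are $u_j\to\infty$ with $\ln|\varphi_1(u_j)|/\ln u_j\to-\kappa_*$. The functions $h_j(p):=\ln|\varphi_p(u_j)|/\ln u_j$ are subharmonic on $\Omega$. By \eqref{unif} they are uniformly bounded above, and $h:=\limsup_jh_j\le-\kappa_*$ on $\Omega$. Moreover $h(1)=-\kappa_*$.

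By the Brelot--Cartan theorem \cite[Section 3.4]{Ra}, the upper semicontinuous regularization $h^*$ is subharmonic and equals $h$ outside a set of capacity zero. It attains its maximum $-\kappa_*$ at the interior point $1$, and is therefore constant. Thus $h=-\kappa_*$ outside a set of capacity zero, which gives the required upper bound.
\end{proof}

\begin{remark}
In the one-sided case of part (i), the loss of smoothness takes place at the holding point. The density vanishes on one side of $x_0$, so by \eqref{inf} it is not of H\"older class $C^{r-1}$ near $x_0$ for any $r>\max\{1,\kappa_*\}$. The exceptional set in part (ii) has Hausdorff dimension zero. Section \ref{sec43} shows that it can be non-empty.
\end{remark}

\section{Applications}\label{sec4}

\subsection{Independent processes}

In this subsection $\xi$ and $\eta$ are independent and Assumption \ref{as2} holds. We write $I=I(\xi,\eta)$ and denote its characteristic function by $\varphi$. A L\'evy process is said to have \emph{finite activity} if it has no Gaussian part and a finite L\'evy measure. In that case we denote its drift and its jump rate by $d$ and $\lambda$, with the corresponding subscript.

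\begin{corollary}\label{corB}
Exactly one of the following cases occurs.
\begin{itemize}
\item[(i)] $\eta$ is compound Poisson. The holding point is $0$, and
\[
\gamma(I)\ge\kappa_*=\sup\{r\ge0:\ \psi(-r)<\lambda_\eta\}.
\]
If $\kappa_*<1$, or if the jumps of $\eta$ have one sign, then equality holds.
\item[(ii)] Both processes have finite activity and $d_\eta\ne0$. The holding point is $-d_\eta/d_\xi$, and $\gamma(I)\ge\min\{\hat\rho,\kappa_*\}$. Here $\kappa_*=(\lambda_\xi+\lambda_\eta)/|d_\xi|$ if $d_\xi<0$, and $\kappa_*=\infty$ if $d_\xi>0$.
\item[(iii)] There is no holding point, and $\gamma(I)\ge\hat\rho$.
\end{itemize}
\end{corollary}

\begin{proof}
By independence, neither the jumps nor the Gaussian parts of $\eta$ and $xU$ can cancel. So $x=0$ is a holding point exactly when $\eta$ is compound Poisson. In that case $\psi_*=\psi-\lambda_\eta$, and in particular $\kappa_*\le\hat\rho$.

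A point $x\ne0$ is a holding point exactly when both processes have finite activity and $d_\eta+xd_\xi=0$. Note that $d_\xi\ne0$, by Assumption \ref{as2}. In that case $\psi_*(z)=d_\xi z-\lambda_\xi-\lambda_\eta$. Now apply Theorems \ref{thmB} and \ref{thmC}.
\end{proof}

When $\hat\rho<\infty$, the small jumps of $\eta$ provide additional smoothing. Put $V(u):=-\ln|\e[e^{\ii u\eta_1}]|$.

\begin{proposition}\label{propB}
Let $\beta>0$.
\begin{itemize}
\item[(i)] If $V(u)\ge c|u|^\beta$ for some $c>0$ and all large $|u|$, then $\gamma(I)\ge\hat\rho+\beta$.
\item[(ii)] If $\eta$ is symmetric and $V(u)=O(|u|^\beta)$ as $|u|\to\infty$, then $\gamma(I)\le\hat\rho+\beta$.
\item[(iii)] If $\eta$ is symmetric, then $\gamma(I)=\infty$ if and only if $\hat\rho=\infty$ and $\eta$ is not compound Poisson.
\end{itemize}
\end{proposition}

\begin{proof}
Conditioning on $\xi$ gives, for all $t,u>0$,
\begin{equation}\label{FK}
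|\varphi(u)|\le\e\Big[\exp\Big(-\int_0^tV(ue^{\xi_s})\,\dd s\Big)\,|\varphi(ue^{\xi_t})|\Big].
\end{equation}
If $\eta$ is symmetric, then $\varphi>0$ and \eqref{FK} is an equality.

In (i) the process $\eta$ does not have finite activity. So $\|\varphi\|_r<\infty$ if $r=0$ or $0<r<\hat\rho$, by Corollary \ref{corB}. Take $t=u^{-\beta'}$ with $0<\beta'<\beta$, and let $E=\{\inf_{s\le t}\xi_s<-1\}$. Outside $E$, the exponential in \eqref{FK} decays faster than any power of $u$. The contribution of $E$ is at most
\[
\|\varphi\|_r\,u^{-r}\,\e\big[e^{-r\xi_t};E\big]=O(u^{-r}t),
\]
because $\xi$ is again a L\'evy process under the Esscher transform, and so $E$ has probability $O(t)$ under it. Letting $r\uparrow\hat\rho$ and $\beta'\uparrow\beta$ proves (i).

For (ii) take $t=u^{-\beta}$. Consider the event that during $[0,t]$ the process $\xi$ makes exactly one jump smaller than $-1-\ln u$, and that with this jump removed it stays in $(-1,1)$. On this event the integral in \eqref{FK} is bounded, and $ue^{\xi_t}\le1$. Therefore, for large $u$,
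\[
\varphi(u)\ge c\,u^{-\beta}\,\Pi_\xi\big((-\infty,-1-\ln u)\big).
\]
The claim follows, since $\limsup_{y\to\infty}y^{-1}\ln\Pi_\xi((-\infty,-y))=-\hat\rho$.

In (iii), sufficiency follows from Corollary \ref{corB}. If $\hat\rho<\infty$, then $\gamma(I)<\infty$ by (ii) with $\beta=2$. If $\eta$ is compound Poisson, then $V\le2\lambda_\eta$. Choose $\delta>0$ with $q:=\p(\xi_1<-\delta)>0$. Then \eqref{FK} with $t=n$ gives $\varphi(e^{n\delta})\ge c\,(qe^{-2\lambda_\eta})^n$, so that again $\gamma(I)<\infty$.
\end{proof}

For a symmetric $\alpha$-stable $\eta$ we get $\gamma(I)=\hat\rho+\alpha$. For a Brownian motion with drift we get $\gamma(I)\ge\hat\rho+2$, which agrees with the expansion of the density at zero found in \cite{KPS}.

\subsection{Independent coefficients}\label{sec42}

\begin{corollary}\label{corC}
Under Assumption \ref{as1}, suppose that $A$ and $B$ are independent. Then $\Lambda(r)=\p(B=0)\,\e|A|^{-r}$ whenever $\e|A|^{-r}<\infty$. In particular, if $B\ne0$ almost surely and $A$ has all negative moments, then $X$ has an infinitely differentiable density.
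\end{corollary}

\begin{proof}
For $x\ne0$ the variable $Ax+B$ has no atoms. So all the pairs in $\mathcal T$ have the form $(0,y)$. Hence $K^n(x,x)=0$ for $x\ne0$, and $K^n(0,0)=K(0,0)^n$. Now use Lemma \ref{lem2}(i) and Corollary \ref{corA}.
\end{proof}

As a first example, let $\xi$ be a compound Poisson process whose generic jump $J$ has a law of positive dimension, for instance a hyper-exponential one. Let $\eta\not\equiv0$ be an independent L\'evy process for which \eqref{I} converges. Sampling at the first jump time $\mathbf e$ of $\xi$ gives independent coefficients $A=e^J$ and $B=\eta_{\mathbf e}$. Hence the characteristic function of $I(\xi,\eta)$ is $O(|u|^{-r})$ whenever
\[
\e[e^{-rJ}]<\infty\qquad\text{and}\qquad\p(\eta_{\mathbf e}=0)\,\e[e^{-rJ}]<1 .
\]

As a second example, the squared volatility of a stationary GARCH$(1,1)$ process solves
\[
X\stackrel{d}{=}\omega+(\alpha\zeta^2+\beta)X,\qquad \omega,\alpha,\beta>0,
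\]
where $\zeta$ is the innovation. It has an infinitely differentiable density as soon as the law of $\zeta$ has positive dimension. In particular, this holds for every innovation with a density, however rough.

\subsection{Case study: a holding point which leaves no trace}\label{sec43}

We close with an example showing that equality can fail in Theorem \ref{thmB}, even when $\hat\rho=\infty$. Let $\vartheta$ have density $(1+\sin\vartheta)/(2\pi)$ on $[0,2\pi)$, and define $a\in[\frac12,\frac32]$ and $b\in[-\frac12,\frac12]$ by
\[
b+\ii a=\ii+\tfrac12e^{\ii\vartheta}.
\]
Let $(\xi_t+t,\eta_t)$ be a compound Poisson process of rate $4$ with jumps distributed as $(\ln a,b)$. Since $\e[a]=5/4$, we have
\[
\e[\xi_1]=-1+4\,\e[\ln a]<-1+4(\e[a]-1)=0 .
\]
The jumps are bounded and $\xi$ has a non-zero drift. So Assumption \ref{as2} holds and $\hat\rho=\infty$. The origin is a holding point, with $\psi_*(z)=-z-4$ and $\kappa_*=4$.

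\begin{proposition}
For this process, $I(\xi,\eta)$ has the standard Cauchy law. On the other hand, $\gamma(I(\xi,\eta^{(p)}))=4$ for all $p\in[0,1]$ outside a set of capacity zero.
\end{proposition}

\begin{proof}
The maps $G_t$ act on the upper half-plane. If $F$ is analytic there, its Taylor expansion at $\ii$ gives
\[
4\,\e\big[F(b+\ii a)-F(\ii)\big]=\ii F'(\ii)=-\frac{\dd}{\dd t}F(\ii e^{-t})\Big|_{t=0}.
\]
Thus the contributions of the jumps and of the drift cancel. Applying this with $F(z)=\exp(\ii uG_{t-}(z))$, where $u>0$, we see that $\exp(\ii uG_t(\ii))$ is a bounded martingale. It starts from $e^{-u}$ and converges to $\exp(\ii uI(\xi,\eta))$. Hence the characteristic function of $I(\xi,\eta)$ is $e^{-|u|}$. The second claim is Theorem \ref{thmC}(ii).
\end{proof}

\end{document}
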